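\documentclass{amsart}
\usepackage{amssymb}

\title{F-blowups of tame quotients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\AA{\mathbb A}
\def\cO{\mathcal{O}}
\def\fm{\mathfrak m}
\def\sm{\mathrm{sm}}
\def\GHilb{\mathrm{Hilb}^{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\FB}{FB}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\begin{abstract}
Let a finite group $G$ of order prime to $p$ act effectively on a smooth
variety $M$ of characteristic $p$. Yasuda showed that the $G$-Hilbert scheme
of $M$ dominates the $e$-th F-blowup of $M/G$ and coincides with it for
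large $e$. We deduce this from the flatness of Frobenius and one elementary
identity, using neither irreducible representations nor indecomposable
modules. The proof shows that $p^{e}\ge |G|$ is enough, whether or not $G$
is abelian.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of Yasuda's theorem \cite{Y1} comparing
the F-blowup with the $G$-Hilbert scheme of Ito and Nakamura \cite{IN}.
Fix a perfect field $k$ of characteristic $p>0$, a smooth $k$-variety $M$ of
dimension $d$, and an effective action on $M$ of a finite group $G$ whose
order is prime to $p$. Put $X:=M/G$. For $e\ge 0$ and $q:=p^{e}$, let
$F^{e}:X_{e}\to X$ be the Frobenius morphism given by
$\cO_{X}\subset\cO_{X}^{1/q}$, and likewise for $M$.

\begin{defn}
The \emph{$G$-Hilbert scheme} $\GHilb(M)\subset\Hilb_{|G|}(M)$ is the reduced
closure of the locus of free orbits. The \emph{$e$-th F-blowup}
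$\FB_{e}(X)\subset\Hilb_{q^{d}}(X_{e})$ is the reduced closure of the locus
of fibers of $F^{e}$ over smooth points of $X$.
\end{defn}

\begin{thm}[Proposition \ref{prop-map} and Theorem \ref{thm-isom}]\label{thm-main}
For every $e\ge0$, the rule $Z\mapsto (F^{e})^{-1}(Z)/G$ defines a projective
birational morphism
\[
\phi_{e}:\GHilb(M)\to\FB_{e}(X)
\]
over $X$. If $q\ge|G|$, then $\phi_{e}$ is an isomorphism.
\end{thm}

In \cite[\S4]{Y1}, the isomorphism is obtained for $e\gg0$, and for $q>|G|$
when $G$ is abelian. Theorem \ref{thm-main} contains both statements.
We know of three earlier proofs. To describe them, write locally
$M=\Spec S$ and $X=\Spec R$.
\begin{enumerate}
\item Yasuda \cite{Y1} checks that $\phi_{e}$ separates points, and then that
it separates tangent vectors. He completes $S$, linearizes the action of a
stabilizer, and combines Bryant's theorem on symmetric powers of
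representations \cite{Br} with a Gr\"obner basis argument.
\item Toda and Yasuda \cite{TY} treat linear actions without reflections.
They decompose $R^{1/q}$ into modules of covariants, following \cite{SV}, and
find all of these modules there by Bryant's theorem. A Morita equivalence
then identifies two moduli spaces of stable modules. They get $q\ge|G|$ for
abelian $G$, and point out that they lack an effective bound for other groups
\cite[\S2.2]{TY}.
\item The shortest of the three is due to Liedtke and Yasuda
\cite[\S4]{LY}; see also \cite{Y2}. It is set in the complete local case,
with an action free in codimension one, and it also covers linearly reductive
group schemes, which we do not consider. The two spaces are identified with
the blowups at the $R$-modules $S$ and $R^{1/q}$, and such a blowup is shown
to depend only on the indecomposable summands of the module. The essential
point, that the two modules have the same indecomposable summands for
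$e\gg0$, is quoted from \cite[Proposition 4.1]{Y3}.
\end{enumerate}

Our proof needs no knowledge of the summands of $R^{1/q}$, no blowups at
modules, and no reduction to a complete local or linear situation.
The morphism $\phi_{e}$ is induced by the exact functor
\[
N\mapsto (S^{1/q}\otimes_{S}N)^{G}
\]
on equivariant $S$-modules. By expanding one product of $|G|-1$ factors, we
will see that this functor kills no nonzero module when $q\ge|G|$
(Lemma \ref{lem-key}). So $\phi_{e}$ is a proper monomorphism, and the theorem
follows. The bound requires no separate argument: it comes from the number of
factors.

\begin{rem}
The morphism $\phi_{e}$ and the plan of showing it to be an immersion are
from \cite{Y1}, and the above functor appears in \cite[\S3.3]{TY}.
The product expansion is a form of Benson's identity in Fogarty's proof of
the Noether bound \cite{Fo}, and is close to Dedekind's proof of the
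independence of automorphisms. We use flatness as Hochster and Huneke
\cite{HH} do to show that ideals of a regular ring are tightly closed.
The F-regularity of a finite cover has also been used to study Frobenius
direct images by Yao \cite{Yao} and Hara \cite{Ha}. Our contribution is to
combine the identity with flatness so as to obtain the isomorphism directly.
As for the bound, degree bounds for the occurrence of irreducible
representations in symmetric powers are now available \cite{KT}, and they can
be used to make the argument of \cite{TY} effective as well.
\end{rem}

Section \ref{sec-basic} verifies the known fact that both spaces are
projective and birational over $X$, so that no result of \cite{Y1} has to be
quoted. Section \ref{sec-G} contains the proof of the theorem, and an example
showing that the bound is optimal up to a factor of two.

\subsection*{Convention}
Varieties are integral, separated and of finite type over $k$.
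If $M$ is not quasi-projective, then $X$ and the Hilbert schemes are
understood as separated algebraic spaces; the proofs are written to include
this case. Besides the existence of quotients and Hilbert schemes, and
faithfully flat descent, we use two standard facts.
\begin{enumerate}
\item[(A)] If $S$ is a smooth $k$-algebra of pure dimension $d$, then
$S^{1/q}$ is a locally free $S$-module of rank $q^{d}$.
\item[(B)] A proper monomorphism is a closed immersion
\cite[Corollaire 18.12.6]{EGA}. Being \'etale local on the target, this
applies also to projective morphisms of algebraic spaces.
\end{enumerate}

\section{Basic facts}\label{sec-basic}

\subsection{Relative Hilbert schemes}

Let $f:Y\to X$ be a finite morphism and $r\ge1$. A $T$-point of
$\Hilb_{r}(Y/X)$ consists of a morphism $T\to X$ and a closed subscheme of
$Y\times_{X}T$ which is finite locally free of degree $r$ over $T$.
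This Hilbert scheme is closed in the Grassmannian of rank $r$ quotients of
$f_{*}\cO_{Y}$, and so is projective over $X$. Over an open subset where $f$
is locally free of degree $r$, the only such subscheme is $Y\times_{X}T$
itself, so $\Hilb_{r}(Y/X)\to X$ is an isomorphism there.

\begin{lem}\label{lem-relative}
The forgetful morphism $\Hilb_{r}(Y/X)\to\Hilb_{r}(Y)$ is a closed immersion.
\end{lem}

\begin{proof}
To lift a $T$-point $W\subset Y\times_{k}T$ of $\Hilb_{r}(Y)$ is to factor
$W\to Y\to X$ through $W\to T$. By faithfully flat descent, there is at most
one factorization, and there is one exactly when the two morphisms from
$V:=W\times_{T}W$ to $X$ agree. Since $X$ is separated, their equalizer is
defined by an ideal of $\cO_{V}$. Locally on $T$, the module $\cO_{V}$ is free
over $\cO_{T}$. A base change $T'\to T$ makes the two morphisms agree if and
only if it kills all coordinates of all elements of that ideal.
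This condition defines a closed subscheme of $T$.
\end{proof}

\subsection{The two blowups}\label{subsec-two}

Let $U\subset X$ be the image of the dense open subset of $M$ where $G$ acts
freely. Over $U$, the morphism $M\to X$ is \'etale of degree $|G|$, and its
fibers are the free orbits. In particular $U\subset X_{\sm}$. By (A),
$X_{e}\to X$ is locally free of degree $q^{d}$ over $X_{\sm}$.
Thus $U$ is an open subspace of both relative Hilbert schemes below, and by
Lemma \ref{lem-relative},
\[
\GHilb(M)=\overline{U}\subset\Hilb_{|G|}(M/X),\qquad
\FB_{e}(X)=\overline{U}\subset\Hilb_{q^{d}}(X_{e}/X).
\]
Hence both spaces are integral, and are projective and birational over $X$.
The group $G$ acts on $\Hilb_{|G|}(M/X)$. It acts trivially on $U$, and
therefore on the reduced closure of $U$. So every $T$-point
$Z\subset M\times_{X}T$ of $\GHilb(M)$ is $G$-stable.

\section{From the $G$-Hilbert scheme to the F-blowup}\label{sec-G}

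By a \emph{chart} we mean an \'etale morphism $\Spec R\to X$.
Given a chart, write $M\times_{X}\Spec R=\Spec S$. Then $S$ is smooth,
$R=S^{G}$, and $G$ acts freely on a dense open subset of $\Spec S$.
The action extends to $S^{1/q}$ by $g(s^{1/q})=(gs)^{1/q}$, with invariant
ring $R^{1/q}$.

An \emph{equivariant $S$-module} is an $S$-module $N$, not necessarily
finitely generated, with an additive $G$-action such that $g(sv)=g(s)g(v)$.
Put
\[
\Phi(N):=(S^{1/q}\otimes_{S}N)^{G},
\]
where $G$ acts diagonally. Invariants are the image of the projector
$|G|^{-1}\sum_{g}g$, so taking them is exact and commutes with base change
over $R$. Together with (A), this shows that $\Phi$ is an exact functor.

\subsection{Construction}

\begin{prop}\label{prop-map}
For every $e\ge0$, there is a projective birational $X$-morphism
$\phi_{e}:\GHilb(M)\to\FB_{e}(X)$ which sends a $T$-point $Z$ to
$(F^{e})^{-1}(Z)/G$.
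\end{prop}

\begin{proof}
By (A), $(F^{e})^{-1}(Z)=M_{e}\times_{M}Z$ is finite locally free over $Z$,
and hence over $T$. The structure sheaf of $W:=(F^{e})^{-1}(Z)/G$ is the
direct summand cut out by the above projector. So $W$ is finite locally free
over $T$, and its formation commutes with base change.

\'Etale locally on $T$, we have $T=\Spec A$, the morphism $T\to X$ factors
through a chart, and $Z$ is defined by a $G$-stable ideal
$I\subset S\otimes_{R}A$. Since $\Phi(S\otimes_{R}A)=R^{1/q}\otimes_{R}A$ and
$\Phi(\cO_{Z})=\cO_{W}$, we have an exact sequence
\begin{equation}\label{eq-ideal}
0\to\Phi(I)\to R^{1/q}\otimes_{R}A\to\cO_{W}\to0.
\end{equation}
Thus $W$ is the closed subscheme of $X_{e}\times_{X}T$ with ideal $\Phi(I)$.

Now let $Z$ be the universal family. Over $U$ we have $I=0$, so that
$W=X_{e}\times_{X}U$ there. As $\GHilb(M)$ is connected, $W$ has degree
$q^{d}$ everywhere. We get an $X$-morphism
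$\GHilb(M)\to\Hilb_{q^{d}}(X_{e}/X)$ which is the identity on $U$.
By \S\ref{subsec-two}, it factors through a birational morphism to
$\FB_{e}(X)$. The latter morphism is projective, because its source is
projective over $X$ and its target is separated over $X$.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm-isom}
If $q\ge|G|$, then $\phi_{e}$ is an isomorphism.
\end{thm}

\begin{proof}
A birational closed immersion of integral spaces is an isomorphism.
So by (B), it is enough to show that two $T$-points $Z,Z'$ of $\GHilb(M)$ with
the same image are equal. They lie over the same morphism $T\to X$.
Working \'etale locally on $T$, we may assume that they are given by
$G$-stable ideals $I,I'\subset S\otimes_{R}A$. By \eqref{eq-ideal}, we have
$\Phi(I)=\Phi(I')$. Since $\Phi$ is exact,
\[
\Phi\bigl((I+I')/I'\bigr)=\bigl(\Phi(I)+\Phi(I')\bigr)/\Phi(I')=0.
\]
Lemma \ref{lem-key} below gives $I\subset I'$, and by symmetry $I=I'$.
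\end{proof}

\begin{lem}\label{lem-key}
If $q\ge|G|$ and $N$ is a nonzero equivariant $S$-module, then
$\Phi(N)\ne0$.
\end{lem}

\begin{proof}
Take $0\ne v\in N$ and a maximal ideal $\fm\subset S$ containing $\Ann(v)$.
For each $g\ne1$, choose $t_{g}\in S$ with $t_{g}-gt_{g}\notin\fm^{2}$
(Lemma \ref{lem-tame}), and put
\[
c:=\prod_{g\ne1}(t_{g}-gt_{g}).
\]
The $\fm$-adic order is additive on the regular local ring $S_{\fm}$.
So $c$ has order at most $|G|-1$, and $c\notin\fm^{q}$.

Write $u_{g}:=t_{g}^{1/q}$. In $S^{1/q}\otimes_{S}N$, we have
\begin{equation}\label{eq-key}
c^{1/q}\otimes v
=\sum_{h\in G}\Bigl(\prod_{g\ne1}(hu_{g}-gu_{g})\Bigr)\otimes hv
=\sum_{J\subset G\setminus\{1\}}a_{J}\sum_{h\in G}h(b_{J}\otimes v),
\end{equation}
where $a_{J}:=\prod_{g\notin J\cup\{1\}}(-gu_{g})$ and
$b_{J}:=\prod_{g\in J}u_{g}$. The first equality holds because for $h\ne1$,
the factor with $g=h$ vanishes. The second is the expansion of the product.

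Each inner sum on the right of \eqref{eq-key} is $G$-invariant.
If $\Phi(N)$ were zero, we would therefore have $c^{1/q}\otimes v=0$.
By flatness, the injection $S/\Ann(v)\hookrightarrow N$, $s\mapsto sv$, stays
injective after tensoring with $S^{1/q}$. Hence
\[
c^{1/q}\in\Ann(v)S^{1/q}\subset\fm S^{1/q}.
\]
Taking $q$-th powers gives $c\in\fm^{q}$, a contradiction.
\end{proof}

The choice of the $t_{g}$ rests on the familiar fact that a nontrivial tame
automorphism is nontrivial to first order at every point.

\begin{lem}\label{lem-tame}
For $1\ne g\in G$ and a maximal ideal $\fm\subset S$, there is $t\in S$ with
$t-gt\notin\fm^{2}$.
\end{lem}

\begin{proof}
Otherwise $g$ preserves $\fm$ and acts trivially on $S/\fm$ and
$\fm/\fm^{2}$, hence on every $\fm^{i}/\fm^{i+1}$. Its action on each
$S/\fm^{j}$ is then unipotent, so of $p$-power order, and so trivial because
$p\nmid|G|$. By Krull's intersection theorem, $g$ acts trivially on
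$S_{\fm}$. This is impossible, since $G$ acts freely on a dense open subset
of $\Spec S$.
\end{proof}

The proof of Theorem \ref{thm-main} is now complete.

\subsection{The bound on $q$}

\begin{rem}
If $g\fm\ne\fm$ in the proof of Lemma \ref{lem-key}, then we can take
$t_{g}\in\fm$ with $gt_{g}\notin\fm$, and the corresponding factor of $c$ has
order zero. So $\phi_{e}$ is an isomorphism as soon as the stabilizer of every
closed point of $M$ has order at most $q$.
\end{rem}

\begin{ex}
Let $k$ be algebraically closed, and let $n\ge2q$ be prime to $p$.
Let a generator of the cyclic group $G$ of order $n$ act on $S=k[x,y]$ by
$x\mapsto\zeta x$, $y\mapsto\zeta^{-1}y$, with $\zeta$ a primitive $n$-th root
of unity. We show that $\phi_{e}$ contracts a curve.

For $\lambda\in k$, the ideal
$I_{\lambda}:=\langle x-\lambda y^{n-1},y^{n}\rangle$ is the flat limit, as
$\tau\to0$, of the ideals $\langle x-\lambda y^{n-1},y^{n}-\tau\rangle$ of
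free orbits. So the $I_{\lambda}$ are distinct points of
$\GHilb(\AA^{2}_{k})$. They all contain
$K:=\langle x^{2},xy,y^{n}\rangle$, and $I_{\lambda}/K$ is one-dimensional,
spanned by the class $v$ of $x-\lambda y^{n-1}$.
The space $S^{1/q}\otimes_{S}(I_{\lambda}/K)$ has the basis
$x^{i/q}y^{j/q}\otimes v$, $0\le i,j<q$, on which the generator acts with
eigenvalues $(\zeta^{1/q})^{q+i-j}$. None of them is $1$, since
$0<q+i-j<n$. Hence $\Phi(I_{\lambda})=\Phi(K)$ does not depend on $\lambda$.

Taking $n=2q+1$ with $e$ large, we see that the condition $q\ge|G|$ in
Theorem \ref{thm-main} cannot be replaced by $q\ge\alpha|G|$ for any constant
$\alpha<1/2$.
\end{ex}

\end{document}
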